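\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Sides of Convex Central Configurations with Any Number of Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every side of a strictly convex central configuration of the planar Newtonian $n$-body problem, $n\ge4$, is shorter than the critical length $r_0=(M/\lambda)^{1/3}$, where $M$ is the total mass and $\lambda$ is the multiplier. This was known for four bodies (MacMillan and Bartky) and for five (Chen and Hsiao). The masses are arbitrary, and the proof covers all force laws between the logarithmic and the Newtonian one. For the other inverse power laws we show that the sides are shorter than $\sqrt2\,r_0$.
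\end{abstract}

\section{Introduction}

Consider $n$ bodies in the plane, with masses $m_i>0$ and distinct positions $q_i$, that move according to
\[
\ddot q_i=\sum_{k\ne i}m_k s_{ik}(q_k-q_i),\qquad s_{ik}=r_{ik}^{-\sigma},\qquad r_{ik}=|q_i-q_k|,
\]
where $\sigma>0$. Newton's law is the case $\sigma=3$, and $\sigma=2$ corresponds to the logarithmic potential. Let $M$ be the total mass and $c$ the center of mass.

\begin{definition}
The configuration is \emph{central} if, for some number $\lambda$,
\begin{equation}\label{cc}
\sum_{k\ne i}m_k s_{ik}(q_k-q_i)=-\lambda(q_i-c),\qquad i=1,\dots,n.
\end{equation}
It is \emph{strictly convex} if every body is a vertex of the convex hull.
\end{definition}

Taking the scalar product of \eqref{cc} with $m_i(q_i-c)$ and summing shows that $\lambda>0$. A central configuration therefore has a \emph{critical length}
\[
r_0=(M/\lambda)^{1/\sigma}.
\]
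In the associated rigid rotation, $r_0$ is the distance between two bodies of total mass $M$ that describe circular orbits with the same period.

The comparison of the mutual distances with $r_0$ is one of the oldest tools of the subject. In Lagrange's equilateral triangle all three sides equal $r_0$. In 1932 MacMillan and Bartky \cite{MB} showed that in a convex central configuration of four bodies the sides are shorter than $r_0$ and the diagonals are longer. These inequalities underlie the later work on symmetry \cite{AFS,LS} and the recent proof of uniqueness by Tomar \cite{Tomar}. They can be read off from the relations of Dziobek \cite{Dz}, which in the plane are special to four bodies.

Much less is known for more bodies. Williams \cite{W} took up the five-body case in 1938, but relied on some unsupported assumptions. In 2018 Chen and Hsiao \cite{CH} proved that all sides of a strictly convex five-body central configuration are shorter than $r_0$, and that at most two diagonals have length at most $r_0$. They also gave examples where such short diagonals occur. For general $n$, Dias \cite{Dias} has used a sign condition of MacMillan--Bartky type as a hypothesis to exclude vertical degeneracy.

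This leaves the following problem, which to our knowledge has been open for every $n\ge6$: \emph{are the sides of a strictly convex central configuration always shorter than $r_0$?} Our main result answers it.

\begin{theorem}\label{main}
Let $n\ge4$ and $2\le\sigma\le3$. In a strictly convex central configuration of $n$ positive masses, every side is shorter than $r_0$.
\end{theorem}

The constant cannot be lowered. In the Newtonian rhombus with masses $1,\varepsilon,1,\varepsilon$ (see \cite{LS}), equation \eqref{cc} for a light body shows that the side exceeds $(1+\varepsilon)^{-1/3}r_0$. The theorem also gives information on the diagonals.

\begin{corollary}\label{cor}
Under the same hypotheses, every body is an endpoint of a diagonal longer than $r_0$. In particular at least $\lceil n/2\rceil$ diagonals are longer than $r_0$, and hence longer than every side.
\end{corollary}

For $n=4$ and $n=5$ these two statements are the inequalities of \cite{MB} and \cite{CH} quoted above. For the remaining exponents we obtain a weaker bound, still independent of $n$ and of the masses.

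\begin{theorem}\label{second}
Let $n\ge4$ and $\sigma>0$. In a strictly convex central configuration of $n$ positive masses, every side is shorter than $\sqrt2\,r_0$.
\end{theorem}

The proof combines the equations of the two ends of a long side into a sum whose terms are negative, except for those of certain bodies that we call stray. A weighted sum of Laura--Andoyer equations then shows that the stray bodies are too light to restore the balance.

Section 2 collects the equations and two consequences of convexity. Theorem \ref{main} and its corollary are proved in Section 3, and Theorem \ref{second} in Section 4. The Appendix contains the proof of a geometric inequality used in Section 3.

\section{Preliminaries}

After a dilation we may assume $r_0=1$, that is, $\lambda=M$. Put $t_{ik}=s_{ik}-1$, which is positive exactly when $r_{ik}<1$. Equation \eqref{cc} becomes $\sum_{k\ne i}m_kt_{ik}(q_k-q_i)=0$. Equivalently,
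\begin{equation}\label{eq1}
\sum_{k\ne i}m_kt_{ik}\,\ell(q_k)=0\quad\text{for every affine function $\ell$ with }\ell(q_i)=0 .
\end{equation}
Let $[ijk]$ be the area of the triangle $q_iq_jq_k$, counted positively when the triangle is clockwise. Apply \eqref{eq1} at $q_i$ and at $q_j$, with $\ell$ vanishing at both points, and subtract. This gives the classical Laura--Andoyer equations
\begin{equation}\label{LA}
\sum_{k\ne i,j}m_kK_{ik}(j)=0,\qquad\text{where}\quad K_{ik}(j)=(s_{jk}-s_{ik})[ijk].
\end{equation}

From now on the configuration is central and strictly convex, and $n\ge4$. Fix a side $AB$, of length $L$. Number the bodies clockwise and choose coordinates so that
\[
q_1=A=(0,0),\qquad q_n=B=(L,0),\qquad q_j=(x_j,y_j),\quad y_j>0\ \ (1<j<n).
\]
Thus $[ijk]>0$ for $i<j<k$.

Let $\Gamma$ be the polygonal line $q_1q_2\dots q_n$. We write $X\prec Y$ if $X$ comes before $Y$ on $\Gamma$. Arguments of vectors are taken in $(-\pi,\pi)$. By convexity,
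\begin{equation}\label{turn}
X\prec Y\prec Z\quad\Longrightarrow\quad \arg(Y-X)\ge\arg(Z-X)\ge\arg(Z-Y).
\end{equation}
The angle $\beta(X)=\angle ABX$ is nondecreasing along $\Gamma$. We put $\beta_j=\beta(q_j)$ and $\rho_j=r_{jn}$, so that $q_j=(L-\rho_j\cos\beta_j,\ \rho_j\sin\beta_j)$.

\begin{lemma}\label{half}
Let $i<l<k\le n$. Then
\[
q_k-q_i=\mu(B-q_i)+\nu(q_l-q_i),\qquad \mu>0,\quad\nu\ge0,\quad\mu+\nu\ge1,
\]
and
\begin{equation}\label{Psi}
r_{ik}^2-r_{lk}^2\ge\mu(\rho_i^2-\rho_l^2)+\nu r_{il}^2 .
\end{equation}
In particular $K_{ik}(l)\ge0$ if $\rho_l\le\rho_i$, and $K_{ik}(l)>0$ if $\rho_l<\rho_i$.
\end{lemma}

\begin{proof}
The decomposition expresses that $q_k$ lies in the angle $q_lq_iB$, on or beyond the segment $q_lB$. It implies that every affine function $\Phi$ satisfies
\begin{equation}\label{aff}
\Phi(q_k)=\mu\Phi(B)+\nu\Phi(q_l)-(\mu+\nu-1)\Phi(q_i).
\end{equation}
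The choice $\Phi(X)=|X-q_i|^2-|X-q_l|^2$ gives \eqref{Psi}.
\end{proof}

The next lemma is a case of Conley's perpendicular bisector theorem \cite{Moeckel}.

\begin{lemma}\label{bis}
We have $x_2<L/2<x_{n-1}$.
\end{lemma}

\begin{proof}
By \eqref{LA}, $\sum_{1<k<n}m_k(s_{nk}-s_{1k})[1kn]=0$. The term of index $k$ has the sign of $x_k-L/2$. Since $\Gamma$ meets the line $x=L/2$ only once, at most one term vanishes. There are at least two terms, so both signs occur. Finally, the bodies with $x_k<L/2$ precede those with $x_k>L/2$.
\end{proof}

Let $C$ be the point where $\Gamma$ crosses the line $x=L/2$. By Lemma \ref{bis}, it lies neither on the first nor on the last edge of $\Gamma$.

\section{Proof of Theorem \ref{main}}

We assume $L\ge1$, so that $t_{1n}\le0$, and derive a contradiction.

Let $D_A$ and $D_B$ be the open unit discs centered at $A$ and $B$. The point $C$ belongs to both of them or to neither.
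\begin{itemize}
\item If $C$ belongs to both, let $E$ be the last point of $\Gamma$ before $C$ that is not in $D_B$, and let $F$ be the first point after $C$ that is not in $D_A$.
\item Otherwise put $E=F=C$.
\end{itemize}
The points of $\Gamma$ strictly between $E$ and $F$ lie in $D_A\cap D_B$.

We call a body $q_l$ \emph{stray} if $q_l\prec E$ and $q_l\in D_B$. The reflection in the line $x=L/2$ exchanges the roles of $A,E$ and $B,F$. All that we prove before $C$ therefore has a mirror image after $C$.

We first locate the stray bodies.

\begin{lemma}\label{geo}
Suppose that $q_l$ is stray. Then $L=2\cos\psi$ with $\pi/4<\psi\le\pi/3$. Put
\[
P=(\cos\psi,\sin\psi),\qquad \tau=\arg(P-q_l),\qquad \delta=\tau+\psi-\pi/2 .
\]
Then:
\begin{enumerate}
\item[(a)] $\pi/6<\tau\le\psi$, $\ 0<\delta\le\tau-\pi/6$, and $\beta_l\le\psi$;
\item[(b)] $\tau\le\arg(Y-X)$ whenever $X\prec Y\preceq q_l$;
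\item[(c)] $\arg q_l<\pi/2$ and $\angle Aq_lB>\pi/3$;
\item[(d)] $r_{1j}<1$ for $1<j\le l$.
\end{enumerate}
\end{lemma}

Note that $P$ is the upper intersection point of the two unit circles. The tangent to $\partial D_B$ at $P$ has direction $\pi/2-\psi$, so $\delta$ is the angle between this tangent and the line $q_lP$.

\begin{proof}
The body $q_l$ lies in both discs, so $L=2\cos\psi$ with $0<\psi\le\pi/3$. Let $Z$ be the first point of $\Gamma$ after $q_l$ that lies on $\partial D_B$. Then $Z\preceq E$, so $Z$ has abscissa at most $L/2$. Hence $\beta_l\le\beta(Z)\le\psi$.

Let $\gamma=\arg(Z-q_l)$. By convexity $B$ lies to the right of the directed line $q_lZ$, and this line leaves $D_B$ at $Z$. These two facts say that $\pi/2<\gamma+\beta(Z)<\pi$.

Now move a point clockwise along $\partial D_B$ from $Z$ to $P$. The ray from $q_l$ through this point turns clockwise, and it always crosses the circle outwards. Therefore $\pi/2-\psi<\tau\le\gamma$. Together with \eqref{turn}, this proves (b).

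Since $\rho_l<L$, we have $\arg q_l<\angle Aq_lB$. Hence $\arg q_l<\pi/2$ and $2\angle Aq_lB>\pi-\beta_l\ge2\pi/3$, which is (c).

By (b), $\tau\le\arg q_l$. As $P=q_l+(P-q_l)$, we get $\tau\le\psi\le\arg q_l$. Combined with $\tau>\pi/2-\psi$ and $\psi\le\pi/3$, this gives $\psi>\pi/4$ and (a).

Let $1<j\le l$. Then $\arg q_j\ge\psi$, and by (b) the body $q_j$ is not above the line $q_lP$. So it lies in the triangle with vertices $A$, $P$ and $(\cos\psi-\sin\psi\cot\tau,\,0)$. The abscissa of the third vertex is at most $0$ and larger than $\cos2\psi/\cos\psi\ge-1$. Since $q_j\ne P$, (d) follows.
\end{proof}

The following inequality is the only place where we use $2\le\sigma\le3$. It involves no masses, and is proved in the Appendix.

\begin{lemma}\label{comp}
Let $i<j<l<k\le n$. If $q_l$ is stray and $1\le\rho_i<\rho_j$, then
\[
-K_{ik}(j)\le \frac{|t_{jn}|\,(L-x_j)}{t_{ln}\,(L-x_l)}\;K_{ik}(l).
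\]
\end{lemma}

We can now show that the stray bodies are outweighed by the other bodies that precede them.

\begin{lemma}\label{light}
Suppose that $q_p$ is stray. Let $\ell(x,y)=c_1(L-x)-c_2y$, with $c_1,c_2>0$, be positive at $q_1,\dots,q_p$. Then
\[
\sum_{j\le p}m_jt_{jn}\,\ell(q_j)\le0 .
\]
\end{lemma}

\begin{proof}
Write $b_j=t_{jn}\ell(q_j)$, and suppose the inequality fails. Let $v\le p$ be the first index with $\sum_{j\le v}m_jb_j>0$. Then $q_v$ is stray, and
\begin{equation}\label{tails}
\sum_{j=e}^{v}m_jb_j>0\qquad\text{for every }e\le v .
\end{equation}
Let $h$ be the first index with $\rho_h<1$. Then $1<h\le v$, and $q_h$ is stray.

\medskip\noindent\emph{Step 1.} We claim that
\begin{equation}\label{outer}
\sum_{j=i+1}^{v}m_jK_{ik}(j)>0\qquad\text{whenever } i<h\text{ and }k>v .
\end{equation}
Fix such $i$ and $k$, and note that $\rho_i\ge1$. For $i<j\le v$ put
\[
\kappa_j=\min\{K_{ik}(l)/b_l:\ j\le l\le v,\ \rho_l<1\}.
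\]
By Lemma \ref{half} these numbers are positive, and they are nondecreasing in $j$. We have $K_{ik}(j)\ge\kappa_jb_j$ in each of the three possible cases.
\begin{itemize}
\item If $\rho_j<1$, this is the definition of $\kappa_j$.
\item If $1\le\rho_j\le\rho_i$, then $K_{ik}(j)\ge0\ge b_j$ by Lemma \ref{half}.
\item If $\rho_j>\rho_i$, let $l>j$ realize the minimum. The quotient $\ell(q_j)/(L-x_j)=c_1-c_2\tan\beta_j$ decreases with $j$, so $(L-x_j)/(L-x_l)\le\ell(q_j)/\ell(q_l)$. Lemma \ref{comp} then gives $-K_{ik}(j)\le|b_j|\kappa_j$.
\end{itemize}
Summation by parts and \eqref{tails} give $\sum_{j=i+1}^v\kappa_jm_jb_j>0$. This proves \eqref{outer}.

\medskip\noindent\emph{Step 2.} Multiply \eqref{LA} by $m_im_j$ and sum over the pairs with $i<h$ and $i<j\le v$:
\begin{equation}\label{sum}
\sum_{i<h}\ \sum_{i<j\le v}\ \sum_{k\ne i,j}m_im_jm_kK_{ik}(j)=0 .
\end{equation}
By \eqref{outer}, the terms with $k>v$ have a positive sum.

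We group the other terms by triples $e<f<g\le v$. Apart from the factor $m_em_fm_g[efg]$, the pairs $(e,f)$, $(e,g)$ and $(f,g)$ would contribute, respectively,
\[
s_{fg}-s_{eg},\qquad s_{ef}-s_{fg},\qquad s_{eg}-s_{ef}.
\]
If $f<h$, all three pairs occur in \eqref{sum}, and their contributions cancel. If $e\ge h$, none occurs. If $e<h\le f$, only the first two occur, and they leave $s_{ef}-s_{eg}$. In this last case \eqref{turn} and Lemma \ref{geo}(a)--(c) give
\[
\pi/6<\arg(q_g-q_f)\le\arg(q_f-q_e)\le\arg q_h<\pi/2 .
\]
Hence $(q_g-q_f)\cdot(q_f-q_e)>0$. It follows that $r_{eg}>r_{ef}$, and so $s_{ef}-s_{eg}>0$.

The left side of \eqref{sum} is therefore positive, a contradiction.
\end{proof}

We now complete the proof of Theorem \ref{main}. Choose a nonzero affine function $w$ as follows.
\begin{itemize}
\item If $E\ne F$, it vanishes at $E$ and $F$, is nonpositive on the arc $EF$ of $\Gamma$, and is nonnegative on the rest of $\Gamma$.
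\item If $E=F=C$, it vanishes at $C$ and is nonnegative on $\Gamma$.
\end{itemize}
In both cases $w(C)\le0$. Because $C$ is not on the first or last edge, $w(A)>0$ unless $E=A$, and $w(B)>0$ unless $F=B$.

Let $u$ be the affine function with
\[
u(A)=-w(A),\qquad u(B)=w(B),\qquad u(C)=0 .
\]
Then $u\le0$ on the arc $AC$ of $\Gamma$. If $w(A)>0$, the inequality is strict except at $C$.

The functions $\ell_A=w+u$ and $\ell_B=w-u$ vanish at $A$ and at $B$ respectively. Adding the two corresponding equations \eqref{eq1}, we obtain
\begin{equation}\label{total}
m_1t_{1n}\ell_B(A)+\sum_{1<k<n}m_k\varphi_k+m_nt_{1n}\ell_A(B)=0,
\end{equation}
where
\[
\varphi_k=t_{1k}\ell_A(q_k)+t_{kn}\ell_B(q_k)=(t_{1k}+t_{kn})\,w(q_k)+(t_{1k}-t_{kn})\,u(q_k).
\]
If a body is located at $C$, its term is nonpositive. Indeed $u(C)=0$, and either $w(C)=0$, or $w(C)<0$ and $C\in D_A\cap D_B$. By symmetry, it is then enough to prove that
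\begin{equation}\label{left}
m_1t_{1n}\ell_B(A)+\sum_{A\prec q_k\prec C}m_k\varphi_k<0 .
\end{equation}
The sum in \eqref{left} is not empty, by Lemma \ref{bis}, and each of its indices satisfies $t_{1k}>t_{kn}$.

Let us first examine the signs at a body with $A\prec q_k\preceq E$ and $q_k\ne C$. If there is such a body, then $E\ne A$, so $w(A)>0$ and $u(q_k)<0\le w(q_k)$. We claim that
\begin{equation}\label{signs}
0<-\ell_A(q_k)\le\ell_B(q_k).
\end{equation}
The second inequality is just $w(q_k)\ge0$. If $q_k=E$, the first one is $u(q_k)<0$. If $q_k\prec E$, then $\arg q_k>\arg E$, so $q_k=\mu E-\nu B$ with $\mu,\nu>0$, and
\[
\ell_A(q_k)=\mu\,u(E)-2\nu\,w(B).
\]
This is negative, because $u(E)<0$ when $E\ne C$, and $w(B)>0$ when $E=C$.

Let $p$ be the last index of a stray body, and put $p=1$ if there is none. We divide the terms of \eqref{left} into three groups.

\medskip\noindent\emph{Group 1: the first term, and the bodies with $1<k\le p$.} If $p=1$, this group reduces to $2m_1t_{1n}w(A)\le0$. Let $p>1$. Since $\ell_B(B)=0$, $\ell_B(A)>0$ and $\ell_B(C)\le0$, the function $\ell_B$ has the form required in Lemma \ref{light}. It is positive at $q_1,\dots,q_p$ by \eqref{signs}. That lemma gives
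\[
\sum_{k\le p}m_kt_{kn}\ell_B(q_k)\le0 .
\]
The remaining terms $m_kt_{1k}\ell_A(q_k)$, $1<k\le p$, are negative by Lemma \ref{geo}(d) and \eqref{signs}.

\medskip\noindent\emph{Group 2: the bodies with $k>p$ and $q_k\preceq E$.} These bodies are not in $D_B$, so $t_{kn}\le0$. If $t_{1k}>0$, then $\varphi_k<0$ by \eqref{signs}. If $t_{1k}\le0$, then $|t_{1k}|<|t_{kn}|$, and \eqref{signs} again gives $\varphi_k<0$.

\medskip\noindent\emph{Group 3: the bodies with $E\prec q_k\prec C$.} Here $t_{1k}>t_{kn}>0$, $w(q_k)<0$ and $u(q_k)\le0$. Hence $\varphi_k<0$.

\medskip
Thus \eqref{left} holds, and so does its mirror image. This contradicts \eqref{total} and proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Apply \eqref{eq1} at $q_i$, with a function $\ell$ that is positive at all the other bodies. By Theorem \ref{main}, the two neighbors of $q_i$ give positive terms. Hence $t_{ik}<0$ for some diagonal $q_iq_k$. Each diagonal serves only two bodies, which gives the count.
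\end{proof}

\section{Proof of Theorem \ref{second}}

Let $\sigma>0$ and suppose that $L\ge\sqrt2$. Lemma \ref{geo} is purely geometric, and it shows that a stray body can exist only if $L=2\cos\psi<\sqrt2$. So there is no stray body, and none in the mirror sense either.

Lemmas \ref{comp} and \ref{light} are therefore not needed. The rest of Section 3 uses only that $s_{ik}$ is a strictly decreasing function of $r_{ik}$. It leads to the same contradiction between \eqref{total} and \eqref{left}. \qed

\section*{Appendix}

We prove Lemma \ref{comp}, keeping the notation of Lemma \ref{geo}. Since $K_{ik}(l)>0$, we may assume $K_{ik}(j)<0$. Then $r_{lk}<r_{ik}<r_{jk}$. Put
\[
a=\rho_j^2-1,\qquad b=1-\rho_l^2,\qquad d=r_{il},\qquad
G=\Bigl(\frac{\rho_l}{\rho_j}\Bigr)^3\frac{L-x_j}{L-x_l}.
\]
For $\sigma\ge2$, convexity gives
\begin{equation}\label{bern}
r^\sigma-1\ge\tfrac\sigma2(r^2-1)\qquad(r>0).
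\end{equation}
Hence $|t_{jn}|\ge\frac\sigma2a\rho_j^{-\sigma}$ and $t_{ln}\le\frac\sigma2b\rho_l^{-\sigma}$. As $\sigma\le3$ and $\rho_l<\rho_j$, it suffices to prove
\begin{equation}\label{goal}
-K_{ik}(j)/K_{ik}(l)\le aG/b .
\end{equation}

\medskip\noindent\emph{Step 1. Two lower bounds for $G$.} We claim that
\begin{equation}\label{G}
G\ge y_j/y_l\qquad\text{and}\qquad G\ge\sin^2\tau .
\end{equation}
The segment from $q_j$ to $q_l$ has a direction $\gamma\in(\pi/6,\pi/2)$. Along it, the polar coordinates about $B$ satisfy $\rho'=-\cos(\gamma+\beta)$ and $\rho\beta'=\sin(\gamma+\beta)$, with $0<\beta\le\pi/3$. So $\rho^3\tan\beta$ is nondecreasing provided that $\sin2\beta\,\cot(\gamma+\beta)\le2/3$. With $T=\tan\beta$ we have
\[
\sin2\beta\,\cot(\gamma+\beta)\le\frac{2T(\sqrt3-T)}{1+\sqrt3\,T}\le\frac23,
\]
the last inequality being $(\sqrt3\,T-1)^2\ge0$. Thus $\rho_j^3\tan\beta_j\le\rho_l^3\tan\beta_l$, which is the first bound.

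The line $q_lP$ is at distance $\cos\delta$ from $B$, and $q_j$ is not above it. Hence
\[
\rho_j\sin(\tau+\beta_j)\le\cos\delta\le\rho_l .
\]
Also $\sin(\tau+\beta_j)\ge\sin\tau$, because $\tau$ and $\beta_j$ are at most $\pi/3$. Therefore
\[
G=(\rho_l/\rho_j)^2\,\frac{\cos\beta_j}{\cos\beta_l}\ge\sin^2\tau .
\]

\medskip\noindent\emph{Step 2. Passing to squared distances.} Let
\[
\Phi(X)=|X-q_j|^2-|X-q_i|^2,\qquad \alpha=\frac{[ijk]}{[ilk]},\qquad \eta=\alpha\,\frac{r_{lk}^2}{r_{jk}^2}.
\]
Applying \eqref{bern} to $r_{ik}/r_{jk}$ and to $r_{ik}/r_{lk}$, we find
\begin{equation}\label{ratio}
-\frac{K_{ik}(j)}{K_{ik}(l)}\le\frac{\eta\,\Phi(q_k)}{r_{ik}^2-r_{lk}^2}.
\end{equation}
Clearly $\eta\le\alpha$. We also have $\eta\le1$. To see this, write
\[
\eta=\frac{r_{lk}\,\sin\angle q_iq_kq_j}{r_{jk}\,\sin\angle q_iq_kq_l},\qquad\text{where }\ \angle q_iq_kq_j<\angle q_iq_kq_l .
\]
If $\angle q_iq_kq_l\le\pi/2$, the bound is immediate. Otherwise consider the triangle $q_iq_lq_k$. Its angle at $q_l$ is at least $\angle Aq_lB>\pi/3$, and is acute. So its angle at $q_k$ is less than $2\pi/3$, and its angle at $q_i$ is less than $\pi/6$. The law of sines gives $r_{lk}/r_{ik}<1/\sqrt3$, and then $\eta<2/3$.

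Take $\mu$ and $\nu$ from Lemma \ref{half}. Then $[ilk]=\mu[iln]$ and $[ijk]=\mu[ijn]+\nu[ijl]$. Moreover $\Phi(q_i)>0$ and $0<\Phi(B)=\rho_j^2-\rho_i^2\le a$. Write $z^+=\max(z,0)$. From \eqref{aff} and $\eta\le\min(\alpha,1)$ we obtain
\begin{align*}
\eta\,\Phi(q_k)&\le\mu\alpha\,\Phi(B)+\nu\,\Phi(q_l)^+\\
&=\mu\,\Phi(B)\frac{[ijn]}{[iln]}+\nu\Bigl(\Phi(B)\frac{[ijl]}{[iln]}+\Phi(q_l)^+\Bigr).
\end{align*}
By \eqref{Psi}, the denominator in \eqref{ratio} is at least $\mu b+\nu d^2$. Thus \eqref{goal} follows from the two inequalities
\begin{equation}\label{two}
\frac{[ijn]}{[iln]}\le G,\qquad\qquad
\Phi(B)\frac{[ijl]}{[iln]}+\Phi(q_l)^+\le\frac{aG}{b}\,d^2 .
\end{equation}
The first is a consequence of \eqref{G}, since $\beta_i<\beta_j<\beta_l$ implies
\[
\frac{[ijn]}{[iln]}=\frac{\rho_j\sin(\beta_j-\beta_i)}{\rho_l\sin(\beta_l-\beta_i)}\le\frac{\rho_j\sin\beta_j}{\rho_l\sin\beta_l}=\frac{y_j}{y_l}.
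\]

\medskip\noindent\emph{Step 3. The second inequality in \eqref{two}.} Let $\theta=\arg(q_l-q_i)\in[\tau,\pi/2)$ and $\omega=\theta-\tau$. The ray from $B$ through $q_i$ meets the line $q_lP$ at a point $Y$ beyond $q_i$, and
\[
g:=|Y-q_i|=\frac{d\sin\omega}{\sin(\tau+\beta_i)}\le\frac{d\sin\omega}{\sin\tau}.
\]
By convexity and Lemma \ref{geo}(b), $q_j$ lies in the triangle $q_iYq_l$. Hence $[ijl]/[iln]\le g/\rho_i\le g$.

Use for a moment coordinates in which $q_i=(0,0)$, $B=(\rho_i,0)$ and $Y=(-g,0)$. Then $q_l=d\,(\cos(\theta+\beta_i),\sin(\theta+\beta_i))$, where $\theta+\beta_i<\pi/2$ because $\rho_l<\rho_i$. The coordinates $(\xi,\zeta)$ of $q_j$ satisfy
\[
-g\le\xi\le d\cos(\theta+\beta_i),\qquad 0\le\zeta\le d\sin(\theta+\beta_i).
\]
It follows that $\Phi(q_l)\le\xi\,\bigl(\xi-2d\cos(\theta+\beta_i)\bigr)$. If $\xi\ge0$, this is nonpositive. If $\xi<0$, it is at most $|\xi|(g+2d\cos\theta)$, while $\Phi(B)\ge2|\xi|$. In both cases $\Phi(q_l)^+\le\Phi(B)(g/2+d\cos\theta)$. The left side of the second inequality in \eqref{two} is therefore at most
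\begin{equation}\label{lhs}
a\,d\,\Bigl(\frac{3\sin\omega}{2\sin\tau}+\cos(\tau+\omega)\Bigr).
\end{equation}

Next, $b$ is the product of the distances from $q_l$ to the two points where the line $q_iq_l$ meets $\partial D_B$. One of these points lies between $q_i$ and $q_l$, at distance at most $d$ from $q_l$. The other is reached no later than the tangent at $P$. Since $|P-q_l|\le2\sin\delta$, we get
\begin{equation}\label{b}
b\le d\,\frac{|P-q_l|\sin\delta}{\sin(\delta+\omega)}\le\frac{2d\sin^2\delta}{\sin(\delta+\omega)}.
\end{equation}
In view of \eqref{lhs}, \eqref{b} and $G\ge\sin^2\tau$, it remains to show that
\begin{multline}\label{trig}
2\sin^2\delta\,\Bigl[\sin\tau\cos\tau\cos\omega+\bigl(\tfrac32-\sin^2\tau\bigr)\sin\omega\Bigr]\\
\le\sin^3\tau\,\bigl[\sin\delta\cos\omega+\cos\delta\sin\omega\bigr].
\end{multline}
We compare the coefficients of $\cos\omega$ and $\sin\omega$, both of which are nonnegative numbers. Since $\delta\le\tau-\pi/6$,
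\[
2\sin\delta\cos\tau\le(\sqrt3\sin\tau-\cos\tau)\cos\tau\le\tfrac34\sin^2\tau .
\]
This settles the coefficients of $\cos\omega$. It also gives $\sin\delta\le\frac34\sin^2\tau$, because $\cos\tau\ge\frac12$. The maximum of $z(\frac32-z^2)$ on $[0,1]$ is $1/\sqrt2$, and $\delta\le\pi/6$. Hence
\[
2\sin^2\delta\,\bigl(\tfrac32-\sin^2\tau\bigr)\le\frac{9}{8\sqrt2}\sin^3\tau<\frac{\sqrt3}{2}\sin^3\tau\le\sin^3\tau\cos\delta ,
\]
which settles the coefficients of $\sin\omega$. This proves \eqref{trig}, and with it Lemma \ref{comp}. \qed

\end{document}
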